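\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\cd}{\,|\,}

\title{A Short Proof of the Correctness of\\ Natural Structure-Learning Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sadeghi and Soo gave conditions, not requiring faithfulness, under which every natural structure-learning algorithm returns a graph that is Markov equivalent to the causal graph. We give a short proof of their theorem from the definition of separation. It uses no characterization of Markov equivalence, and it treats ancestral graphs and directed acyclic graphs by one argument. We also show that maximality of the output, which the original proof uses, is not automatic and cannot be omitted.
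\end{abstract}

\section{Introduction}

Constraint-based causal discovery seeks to recover a causal graph, up to Markov equivalence, from the conditional independencies of an observed distribution. The classical guarantees assume faithfulness \citep{SGS}. Building on the ordered stabilities of \citet{Sad17}, \citet{SS} introduced the class of \emph{natural} structure-learning algorithms. Their main result (Theorem 25 there) shows that all these algorithms are correct under other assumptions. The decisive one is \emph{path-stability} for directed ancestral graphs, and \emph{V-stability} for directed acyclic graphs (DAGs).

Their proof rests on two characterizations of Markov equivalence. For DAGs it uses the criterion of \citet{VP90}. For ancestral graphs it uses the criterion of \citet{ZZL} in terms of minimal collider paths, and then analyses the chords of a shortest such path on which two graphs disagree, in order to show that the path is discriminating. \citet{TSSa} weakened the assumptions for DAGs, again by means of the Verma--Pearl criterion, and \citet{TSSb} placed results of this kind in a general framework. Other criteria for Markov equivalence are due to \citet{SR}, \citet{ARS}, \citet{HE}, and, for a wider class of graphs, \citet{MS}. A proof that quotes any of these criteria leaves to it the main difficulty, which is to turn a connecting path in one graph into a connecting path in the other.

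In this paper, we prove both parts of the theorem without quoting any result; see Theorem \ref{thm:main}. The argument makes two minimal choices. The first is a minimal set that renders two variables independent. It consists of ancestors in both graphs at once, and it yields all that we need from the distribution. The second is a minimal set of nodes that certifies a connection in one graph. We show that the same set certifies the connection in the other graph. Minimal collider paths do not appear. The first choice alone replaces the original argument if one is willing to quote a criterion (Remark \ref{rem:quote}), and the second replaces the criterion, in about a page.

The paper is arranged as follows. Section \ref{sec:prelim} collects the definitions and proves a standard description of connection. Section \ref{sec:setting} describes the learning problem and the role of maximality. Section \ref{sec:proof} contains the proof, and Section \ref{sec:summary} relates it to earlier arguments.

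\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \citet{SS}.

\subsection{Graphs and separation}

Graphs have a finite node set $V$, and two nodes are joined by at most one edge, which is an \emph{arrow} $u\to v$ or an \emph{arc} $u\leftrightarrow v$. We write $u\sim v$ for adjacency. The \emph{skeleton} $\sk(G)$ is the undirected graph with the adjacencies of $G$. If $u\to v$, then $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. If $u\to\cdots\to v$, then $u$ is an \emph{ancestor} of $v$. We write $\an(W)$, or $\an_G(W)$, for the set of nodes outside $W$ that are ancestors of a node in $W$, and $\an(i,j)$ for $\an(\{i,j\})$.

All graphs are \emph{directed ancestral graphs}, that is,
\begin{equation}\label{eq:anc}
\text{if $u\sim v$ and $u$ is an ancestor of $v$, then $u\to v$.}
\end{equation}
In particular, there are no directed cycles. A DAG is such a graph without arcs.

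A \emph{walk} is a sequence of successively adjacent nodes, and a \emph{path} is a walk without repetitions. An inner occurrence of a node on a walk is a \emph{collider} if the edges before and after it both have an arrowhead at it. A \emph{collider path} is a path all of whose inner nodes are colliders. In a DAG it has at most one inner node.

Let $a,b\notin C$ be distinct nodes. A path between them is \emph{connecting} given $C$ if its colliders lie in $C\cup\an(C)$ and its other nodes lie outside $C$. The nodes $a$ and $b$ are \emph{connected} given $C$ if such a path exists, and \emph{separated} otherwise. Two sets are separated given $C$ if each node of one is separated from each node of the other. Graphs with the same separations are \emph{Markov equivalent}. A graph is \emph{maximal} if any two non-adjacent nodes are separated given some set.

\subsection{Open walks and supports}

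Fix $a$, $b$, and $C$ as above, and put $W=C\cup\{a,b\}$. Call a walk \emph{open} if every inner occurrence of a node of $C$ on it is a collider. An open walk from $a$ to $b$ stays open when we cut out the part between two occurrences of a node. Hence a shortest one within a given set of nodes is a path. Call a set $S\supseteq W$ a \emph{support} if
\begin{itemize}
\item[(S1)] every node of $S\setminus W$ has a child in $S$; and
\item[(S2)] there is an open walk from $a$ to $b$ with all its nodes in $S$.
\end{itemize}
By (S1) and acyclicity, every node of $S\setminus W$ has a directed path to $W$ inside $S$. The next lemma is a form of the augmentation criterion of \citet[Theorem 3.18]{RS}. It and its corollary are well known, and we prove them for completeness.

\begin{lemma}\label{lem:support}
The nodes $a$ and $b$ are connected given $C$ if and only if there is a support.
\end{lemma}

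\begin{proof}
A connecting path is open, and from each of its non-colliders we can follow its arrows to a collider or an endpoint. So it lies in $W\cup\an(W)$, and this set is a support.

Conversely, in a support $S$ take an open path $\pi$ from $a$ to $b$ with the fewest colliders. Suppose that it has a collider $v\notin C\cup\an(C)$. Then $S$ contains a directed path $\sigma$ that avoids $C$ and leads from $v$ to $a$ or $b$, say to $a$. Let $w$ be the last node of $\pi$ that lies on $\sigma$. Follow $\sigma$ backwards from $a$ to $w$, and then $\pi$ from $w$ to $b$. This is an open path in $S$ with fewer colliders, a contradiction. Hence $\pi$ is connecting.
\end{proof}

\begin{corollary}\label{cor:max}
In a maximal graph, every collider path between non-adjacent nodes $a$ and $b$ has an inner node outside $\an(a,b)$. Every DAG is maximal.
\end{corollary}

\begin{proof}
A collider path with all its inner nodes in $\an(a,b)$ makes $W\cup\an(W)$ a support for every $C$, contrary to maximality. For non-adjacent $a$ and $b$ in a DAG, take $C=\an(a,b)$. The only possible support is $W$. An open path in $W$ would be $a\to k\leftarrow b$ with $k\in\an(a,b)$, which gives a directed cycle.
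\end{proof}

\subsection{Markov properties and stabilities}

Let $P$ be the joint distribution of variables indexed by $V$, and let $\ci$ denote conditional independence under $P$. A set $D\subseteq V\setminus\{i,j\}$ with $i\ci j\cd D$ will be called a \emph{$P$-separator} of $i$ and $j$. The undirected graph $\sk(P)$ joins the pairs that have no $P$-separator.

The distribution $P$ is \emph{Markovian} to $G$ if every separation in $G$ is a conditional independence under $P$. It is \emph{converse pairwise Markovian} to $G$ if $i\ci j\cd\an_G(i,j)$ implies $i\nsim j$ in $G$. It satisfies \emph{ordered stability} w.r.t.\ $G$ if, whenever $i\ci j\cd D$, we have
\begin{itemize}
\item $i\ci j\cd D\cup\{k\}$ for every $k\in\an_G(i,j)$ (\emph{upward-stability});
\item $i\ci j\cd D\setminus\{k\}$ for every $k\in D$ that is not an ancestor in $G$ of any node of $D\cup\{i,j\}$ (\emph{downward-stability}).
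\end{itemize}

Finally, consider a path $\langle i=i_0,i_1,\dots,i_r,k,j\rangle$ in $\sk(P)$, where $r\geq0$, $i\nsim j$, and $i_s\sim j$ for $1\leq s\leq r$. The distribution $P$ is \emph{path-stable} if for no such path is there a set $D$ with $\{i_1,\dots,i_r\}\subseteq D\subseteq V\setminus\{i,j,k\}$ such that
\[
i\ci j\cd D\quad\text{and}\quad i\ci j\cd D\cup\{k\}.
\]
It is \emph{V-stable} if this requirement holds for the paths with $r=0$.

\section{The setting for structure learning}\label{sec:setting}

As in \citet[Section 3]{SS}, the unknown \emph{causal graph} $G_0$ is a maximal graph, and an algorithm has access to the conditional independencies of $P$.

\begin{definition}[Natural algorithm]\label{def:natural}
A structure-learning algorithm is \emph{natural} if its output is a maximal graph $G(P)$ such that $\sk(G(P))=\sk(P)$ and $P$ satisfies ordered stability w.r.t.\ $G(P)$.
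\end{definition}

Sadeghi and Soo also take $G(P)$ to be maximal, and their proof uses this, but they regard it as a consequence of $\sk(G(P))=\sk(P)$. For DAGs it does hold automatically, by Corollary \ref{cor:max}. In general it has to be required, as the following example shows.

\begin{example}[Maximality is not automatic]\label{ex:max}
Let $G_0$ be the DAG on $\{1,2,3,4\}$ with $i\to j$ for all $i<j$ except $(i,j)=(1,4)$. Its only separation is that of $1$ and $4$ given $\{2,3\}$. Let $P$ be Gaussian with concentration matrix $4I-M$, where $M$ is the adjacency matrix of $\sk(G_0)$. The conditional covariance matrix given $D$ is $\sum_{n\geq0}4^{-n-1}(M_{V\setminus D})^n$. Its $(i,j)$ entry vanishes exactly when every walk from $i$ to $j$ meets $D$. So the only independence is $1\ci4\cd\{2,3\}$. Thus $P$ is path-stable, it is Markovian and converse pairwise Markovian to $G_0$, and it satisfies ordered stability w.r.t.\ every graph in which $\an(1,4)=\{2,3\}$.

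One such graph is $G_0$. Another, with the same skeleton, is the standard non-maximal ancestral graph \citep[see][Figure 3]{ARS}
\[
1\leftrightarrow2\leftrightarrow3\leftrightarrow4,\qquad 2\to4,\qquad 3\to1.
\]
In it, $1$ and $4$ are connected given $\{2,3\}$, so it is not Markov equivalent to $G_0$.
\end{example}

Requiring maximality discards no case in which the conclusion of the theorem holds. Indeed, its assumptions give $\sk(P)=\sk(G_0)$ (Corollary \ref{cor:skel}), and a graph with the skeleton and the separations of $G_0$ is maximal.

\section{Correctness of natural structure-learning algorithms}\label{sec:proof}

\subsection{Minimal separators and the skeleton}

Minimality of sets always refers to inclusion. Under faithfulness, the next lemma is familiar \citep[see][]{CH}. Its proof is the deletion step from Theorem 14 of \citet{SS}.

\begin{lemma}\label{lem:min}
If $P$ satisfies ordered stability w.r.t.\ $G$, then every minimal $P$-separator $D$ of $i$ and $j$ is contained in $\an_G(i,j)$.
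\end{lemma}

\begin{proof}
Otherwise, choose a node of $D\setminus\an_G(i,j)$ that is not an ancestor of any other node of this set. It is not an ancestor of any node of $D\cup\{i,j\}$, so downward-stability removes it from $D$, contrary to minimality.
\end{proof}

\begin{corollary}\label{cor:skel}
If $P$ is Markovian and converse pairwise Markovian to $G_0$, and satisfies ordered stability w.r.t.\ $G_0$, then $\sk(G_0)=\sk(P)$.
\end{corollary}

\begin{proof}
Non-adjacent nodes of $G_0$ have a $P$-separator, by maximality and the Markov property. Conversely, if $i$ and $j$ have a $P$-separator, then Lemma \ref{lem:min} and upward-stability give $i\ci j\cd\an_{G_0}(i,j)$, so $i\nsim j$ in $G_0$.
\end{proof}

\subsection{Agreement on colliders}

From here until the end of Proposition \ref{prop:equiv}, we make the following assumption, which is symmetric in $G$ and $H$:
\begin{itemize}
\item[$(*)$] $G$ and $H$ are maximal graphs with skeleton $\sk(P)$, and $P$ satisfies ordered stability w.r.t.\ both. Either $P$ is path-stable, or $P$ is V-stable and both graphs are DAGs.
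\end{itemize}

\begin{lemma}\label{lem:collider}
Let $\rho=\langle i=i_0,i_1,\dots,i_r,k,j\rangle$, $r\geq0$, be a path such that $i\nsim j$ and $i_1,\dots,i_r$ are parents of $j$ in $G$. If $\rho$ is a collider path in one of $G$ and $H$, then $k$ is a collider on $\rho$ in both.
\end{lemma}

\begin{proof}
Let $D$ be a minimal $P$-separator of $i$ and $j$. By Lemma \ref{lem:min},
\begin{equation}\label{eq:both}
D\subseteq\an_G(i,j)\cap\an_H(i,j).
\end{equation}
By Corollary \ref{cor:max}, applied to the graph in which $\rho$ is a collider path, some inner node of $\rho$ is outside $D$. Let $t$ be the first one. Then
\begin{equation}\label{eq:neither}
t\notin\an_G(i,j)\cup\an_H(i,j).
\end{equation}
For otherwise upward-stability gives $i\ci j\cd D\cup\{t\}$, and the path $\langle i_0,\dots,t,j\rangle$ violates path-stability. If the graphs are DAGs, then $r=0$ because $\rho$ is a collider path, so it violates V-stability.

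Since $i_1,\dots,i_r\in\an_G(i,j)$, we must have $t=k$, and hence $i_r\in D\cup\{i\}$. By \eqref{eq:both} and \eqref{eq:neither}, in neither graph is $k$ a parent of $i_r$ or of $j$. So $k$ is a collider in both.
\end{proof}

\begin{remark}\label{rem:quote}
A path $\langle i,i_1,\dots,i_r,k,j\rangle$ with $r\geq1$ and $i\nsim j$ is \emph{discriminating} if $i_1,\dots,i_r$ are colliders on it and parents of $j$. By \citet{SR}, two maximal graphs with the same skeleton are Markov equivalent if they agree on whether $k$ is a collider, on every path $\langle i,k,j\rangle$ with $i\nsim j$ and on every path that is discriminating in both. Lemma \ref{lem:collider} gives this agreement at once, so with that criterion the proof would end here. We do not use it.
\end{remark}

\subsection{From colliders to Markov equivalence}

The distribution now plays no further part. Fix $a$, $b$, and $C$, and again put $W=C\cup\{a,b\}$. The two graphs have the same walks, and we write $G$-open, $G$-child, and so on, to indicate which graph is meant. The next lemma says that a node at which the graphs disagree can be bypassed.

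\begin{lemma}\label{lem:bypass}
Let $\tau=\langle v_0,\dots,v_m,k\rangle$, $m\geq0$, be a $G$-open path with $v_0\notin C$. Let $j\sim k$ be neither $v_m$ nor a $G$-parent of $v_m$. Suppose that $k$ is a collider on $\langle v_m,k,j\rangle$ in exactly one of $G$ and $H$, and that $\tau$ is open in that graph. Then, for some $p\leq m$, the sequence $\langle v_0,\dots,v_p,j\rangle$ is a $G$-open walk that ends, in $G$, with an arrowhead at $j$.
\end{lemma}

\begin{proof}
Let $p\leq m$ be the largest index such that $v_p\notin C$ or $v_p$ is not a $G$-parent of $j$. It exists because $v_0\notin C$.

The node $j$ is neither $v_p$ nor a $G$-parent of $v_p$. For $p=m$ this is assumed. For $p<m$, the node $v_{p+1}\in C$ is a $G$-collider on $\tau$, so by \eqref{eq:anc} it is not a $G$-ancestor of $v_p$. As $v_{p+1}\to j$ in $G$, the claim follows.

The path $\langle v_p,\dots,v_m,k,j\rangle$ is a collider path in the graph in which $k$ is a collider, since $v_{p+1},\dots,v_m\in C$ and $\tau$ is open there. As $k$ is not a collider in the other graph, Lemma \ref{lem:collider} forces $v_p\sim j$. Hence, in $G$, either $v_p\leftrightarrow j$, or $v_p\to j$ and then $v_p\notin C$ by the choice of $p$. In both cases the walk is as required.
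\end{proof}

\begin{proposition}\label{prop:equiv}
Under $(*)$, every minimal support in $G$ is a support in $H$. Consequently, $G$ and $H$ are Markov equivalent.
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:support} and symmetry. Let $S$ be a minimal support in $G$, and let $\pi$ be a shortest $G$-open walk from $a$ to $b$ in $S$. Recall that $\pi$ is a path.

\medskip\noindent
\emph{(S2) holds in $H$.} We show that $\pi$ is $H$-open. If not, it has consecutive nodes $u,k,j$ such that $k\in C$ is a collider in $G$ but not in $H$. The nodes $u$ and $j$ cannot each be a $G$-parent of the other. So, exchanging $a$ and $b$ if necessary, we may assume that $j$ is not a $G$-parent of $u$. Apply Lemma \ref{lem:bypass} to the part of $\pi$ from $a$ to $k$, and continue the resulting walk along $\pi$ from $j$ to $b$. The new walk enters $j$ with an arrowhead, so it is $G$-open. It lies in $S$ and is shorter than $\pi$, a contradiction.

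\medskip\noindent
\emph{(S1) holds in $H$.} Suppose that $k\in S\setminus W$ has no $H$-child in $S$. Then $k$ is an $H$-collider between any two of its neighbours in $S$. We show that $S\setminus\{k\}$ is a support in $G$, contrary to minimality. The node $k$ has $G$-children in $S$. Choose one of them, $j$, that is not a $G$-parent of another.

If $u\in S$ is a $G$-parent of $k$, then $k$ is a collider on $\langle u,k,j\rangle$ in $H$ only. So $u\sim j$ by Lemma \ref{lem:collider} with $r=0$, and $u\to j$ in $G$ by \eqref{eq:anc}. Thus $S\setminus\{k\}$ satisfies (S1) in $G$.

It also satisfies (S2) if $\pi$ avoids $k$. Otherwise, let $\langle a=v_0,\dots,v_m,k\rangle$ be the part of $\pi$ up to $k$, which we now know to be open in both graphs. We claim that $S\setminus\{k\}$ contains a $G$-open walk from $a$ to $j$ that ends with an arrowhead if $j\in C$. If $v_m=j$, then $\langle v_0,\dots,v_m\rangle$ is such a walk. If $v_m\neq j$, then $j$ is not a $G$-parent of $v_m$, since $k\to j\to v_m$ would give $k\to v_m$ by \eqref{eq:anc}, against the choice of $j$. As $k$ is a collider on $\langle v_m,k,j\rangle$ in $H$ only, Lemma \ref{lem:bypass} provides the walk. In the same way we obtain such a walk from $b$ to $j$. Joined at $j$, the two form a $G$-open walk from $a$ to $b$ in $S\setminus\{k\}$.
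\end{proof}

We arrive at Theorem 25 of \citet{SS}.

\begin{theorem}\label{thm:main}
Let $P$ be Markovian and converse pairwise Markovian to the causal graph $G_0$, and let it satisfy ordered stability w.r.t.\ $G_0$. The output $G(P)$ of a natural structure-learning algorithm is Markov equivalent to $G_0$ in each of the following cases:
\begin{itemize}
\item[(a)] $P$ is path-stable;
\item[(b)] $P$ is V-stable, and $G_0$ and $G(P)$ are DAGs.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:skel} and Definition \ref{def:natural}, the graphs $G_0$ and $G(P)$ satisfy $(*)$. Apply Proposition \ref{prop:equiv}.
\end{proof}

\section{Summary and discussion}\label{sec:summary}

We have derived the theorem of Sadeghi and Soo from the definitions. The distribution enters only through minimal $P$-separators, and its two cases differ in one sentence of the proof of Lemma \ref{lem:collider}.

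Several ingredients are inherited. The plan of identifying the skeleton and then comparing two graphs that both satisfy ordered stability is that of \citet{SS}, as is the use of path-stability on discriminating paths. Examining the first node of a discriminating path that lies outside a separating set is standard for graphical separation \citep[Section 3.4]{ARS}. The devices of shortening a path unless a discriminating path obstructs it, and of moving a collider to one of its children, come from earlier proofs of equivalence criteria \citep{VP92,SR,ARS}.

What appears to be new is the use of a minimal support. To transfer a connecting path directly, one has to control its colliders, its non-colliders, and the directed paths from its colliders to $C$. For a support, only the nodes of $C$ have a prescribed status, and the directed paths are replaced by the local condition (S1). A failure of either condition in the second graph then exposes one node, and in both cases Lemma \ref{lem:bypass} removes it.

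\end{document}
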